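\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Hofbauer's Conjecture on Learnable Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An equilibrium of a finite game is learnable if it is asymptotically stable
under some myopic adjustment dynamics. Hofbauer conjectured that every regular
game has a learnable equilibrium. We prove that this is true for two players
and false for three or more. With two players, a regular equilibrium is
learnable if and only if it has index $+1$ and either it is pure or the game is
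not a weighted potential game. With three players, index $+1$ characterizes
learnability on an open and dense set of games, but there is a regular game
with no learnable equilibrium. With four or more players, the conjecture fails
on a nonempty open set of games.
\end{abstract}

\maketitle

\section{Introduction}

An equilibrium is a convincing description of recurring play only if some
reasonable process of adjustment restores it after a small disturbance. The
standard processes all fail to converge in some games. Hofbauer and Swinkels
\cite{HS} and Hart and Mas-Colell \cite{HM} showed that such failures are
unavoidable when the process depends on the payoffs in a restricted way:
continuously in the first case, and with each player reacting only to his own
payoffs in the second. These results leave room for a weaker hope, that every
game has an equilibrium which is stable under a reasonable process suited to
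that game.

The usual minimal test of reasonableness is due to Swinkels \cite{Sw}. A
dynamics is \emph{myopic} if no player moves in a direction that lowers his
payoff against the current strategies of the others. An equilibrium is
\emph{learnable} if some myopic dynamics makes it asymptotically stable.
Demichelis and Ritzberger \cite{DR} proved that an isolated learnable
equilibrium has index $+1$. Hofbauer \cite{Ho} observed that the converse fails
in potential games, and conjectured that every regular game nevertheless has at
least one learnable equilibrium. Govindan, Laraki and Pahl, who proved his other
conjecture, on sustainable equilibria, record this one as open
\cite[Section 1]{GLP1}. They speak of natural dynamics, which we take to mean
myopic ones.

Both regularity and myopia matter here. There are nonregular games in which the
index rules out every component of equilibria \cite[footnote 9]{GLP1}, and a
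degenerate game in which no dynamics of any kind converges \cite{MPPS}. If myopia
is dropped, nondegenerate games do have convergent dynamics \cite{MPPS,BPP}. On
the conjecture itself, Hofbauer stated that index $+1$ characterizes learnability
in generic two-player games, and Du \cite{Du} recently gave a proof for generic
symmetric two-player games.

We settle the conjecture for every number of players. It holds for all regular
games exactly when there are two players, and it holds for generic games exactly
when there are at most three. The counterexamples have a unique equilibrium, and
they apply to every process whose paths are myopic, however it uses the payoffs,
time or the history of play. The positive results are obtained with Lipschitz
dynamics under which each player strictly improves unless he is already best
replying.

The following game, taken from \cite{GLP1}, shows where the difficulty lies.
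\[
\begin{array}{c|ccc|ccc}
 & l & m & r & x & y & z\\ \hline
t & (10,10) & (0,0) & (0,0) & (0,11) & (10,5) & (0,-10)\\
m & (0,0) & (10,10) & (0,0) & (0,-10) & (0,11) & (10,5)\\
b & (0,0) & (0,0) & (10,10) & (10,5) & (0,-10) & (0,11)
\end{array}
\]
Consider first the coordination game formed by the three left columns. Its
completely mixed equilibrium has index $+1$. It is not learnable, because the
common payoff never falls along a myopic path and is higher at nearby profiles.
The three right columns are strictly inferior replies to this equilibrium, and
they make it unique. One might therefore expect the larger game to refute the
conjecture. It does not: Theorem \ref{two} shows that the inferior replies make
the equilibrium learnable. A counterexample has to remove the other equilibria
without creating such an opportunity.

We do this with the method that Govindan, Laraki and Pahl \cite{GLP2} use to
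prove a version of O'Neill's theorem for games, and which goes back to Govindan
and Wilson \cite{GW}. Hopf's theorem supplies a map whose fixed points are the
desired ones. The map is then turned into the best replies of a finite game by
adding strategies indexed by a fine grid, with a convex piecewise linear payoff
selecting the nearby grid points. In our version all the new strategies go to
one designated player. For two players, von Schemde and von Stengel \cite{SS}
obtained such a construction by other means. For more players, the construction
in \cite{GLP1} adds strategies to several players.

Section \ref{defs} contains the definitions and the results. Section
\ref{guide} explains the ideas, and Section \ref{proofs} gives the proofs in nine
steps. A lemma on matrices is proved in the Appendix.

\section{Preliminary Definitions and Statement of the Theorems}\label{defs}

A finite game $G$ has players $1,\dots,N$, pure strategy sets $S_n$, mixed
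strategy sets $\Sigma_n$ and multilinear payoff functions $G_n$. We write
$\Sigma=\prod_n\Sigma_n$, $\BR$ for the best-reply correspondence, and $|\cdot|$
for the Euclidean norm. The game is a \emph{weighted potential game} \cite{MS} if
there are weights $w_n>0$ and a multilinear function $\Pi$ such that
$w_nG_n-\Pi$ does not depend on $\sigma_n$, for each $n$.

Fix an equilibrium $\sigma^*$. Let $E_n$ be the space of vectors in $\R^{S_n}$
that sum to zero and vanish outside the support of $\sigma_n^*$, and let
$k_n=\dim E_n$. Every mixed strategy can be written uniquely as
\[
\sigma_n=\sigma_n^*+\xi_n+\sum_{t\notin\operatorname{supp}\sigma_n^*}
z_{n,t}\,(t-\sigma_n^*),\qquad \xi_n\in E_n .
\]
Put $g_n=\partial G_n/\partial\xi_n\in E_n$ and
$b_n=-\partial G_n/\partial z_n$. Both depend only on $\sigma_{-n}$. The
\emph{Jacobian} of $\sigma^*$ is the derivative $J$ of $g=(g_n)_n$ with respect
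to $\xi$ at $\sigma^*$. Its diagonal blocks are zero.

The equilibrium is \emph{regular} if $J$ is invertible and all coordinates of
the vectors $b_n(\sigma^*)$ are positive. Near a regular equilibrium, $\Sigma$ is
described by $z\ge0$, and $\sigma_n$ is a best reply if and only if $z_n=0$ and
$g_n=0$. A regular equilibrium is isolated. Under small changes of payoffs it
remains locally unique and regular, keeps its support, and moves continuously. A
game is regular if all its equilibria are. Regular games have finitely many
equilibria and form an open and dense set \cite{Ha}.

\subsection{The Index}
The index of an isolated equilibrium is its fixed point index under $\BR$. We
use the following facts \cite{Mc,Ri}. The index of an upper semicontinuous
correspondence with nonempty compact convex values is invariant under homotopies
without fixed points on the boundary, and it is multiplicative for products. For
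a function on a ball, it is the degree of the identity minus the function on the
bounding sphere. A regular equilibrium has index
$\operatorname{sign}\det(-J)$, which is $+1$ if it is pure. The indices of the
equilibria of a regular game add up to $+1$. We also use Hopf's theorem
\cite{Mi}: for $d\ge2$, two maps from the $(d-1)$-sphere to $\R^d\setminus\{0\}$
with the same degree are homotopic.

\subsection{Myopic Adjustment}
Along an absolutely continuous path in $\Sigma$, the rate at which player $n$'s
own movement changes his payoff is
\[
\pi_n=G_n(\dot\sigma_n,\sigma_{-n})=g_n\cdot\dot\xi_n-b_n\cdot\dot z_n .
\]
The path is \emph{myopic} if $\pi_n\ge0$ almost everywhere, for every $n$.

\begin{definition}
A \emph{myopic adjustment dynamics} is a Lipschitz vector field $f$ on $\Sigma$
that leaves $\Sigma$ forward invariant, vanishes at the equilibria, and satisfies
$G_n(f_n(\sigma),\sigma_{-n})\ge0$ for all $n$ and $\sigma$. It is \emph{strict}
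if this inequality is strict when $\sigma_n$ is not a best reply, and
$f_n(\sigma)=0$ when it is. An equilibrium is \emph{learnable} if it is
asymptotically stable under some myopic adjustment dynamics.
\end{definition}

The Brown--von Neumann--Nash field \cite{BN} is strict. It is given by
\[
\beta_n(\sigma)=\sum_{t\in S_n}\bigl(G_n(t,\sigma_{-n})-G_n(\sigma)\bigr)^+
(t-\sigma_n).
\]
We use one published result on dynamics: a regular equilibrium that is learnable
has index $+1$ \cite{DR}.

\begin{definition}
An equilibrium $\sigma^*$ is \emph{blocked} if it has a neighborhood $U$ with
the following property. Arbitrarily close to $\sigma^*$ there are profiles from
which every myopic path either leaves $U$ or stays bounded away from $\sigma^*$.
\end{definition}

A blocked equilibrium is not learnable.

\subsection{Statement of the Theorems}

\begin{theorem}\label{two}
A regular equilibrium $\sigma^*$ of a two-player game $G$ is learnable if and
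only if its index is $+1$ and either $\sigma^*$ is pure or $G$ is not a weighted
potential game.
\end{theorem}

\begin{theorem}\label{three}
\begin{enumerate}
\item For any three finite strategy sets, there is an open and dense set of
regular games in which an equilibrium is learnable if and only if its index is
$+1$.
\item There is a three-player game with a unique equilibrium, which is regular
and blocked.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{four}
For every $N\ge4$ there is a nonempty open set of $N$-player games, each of
which has a unique equilibrium, which is regular and blocked.
\end{theorem}

For the regular games in Theorems \ref{two} and \ref{three}(1), the proof gives
one strict dynamics under which all the learnable equilibria are asymptotically
stable. This dynamics depends on the whole game, and we make no claim about its
global convergence.

\begin{corollary}\label{cor}
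Let $N\ge2$. Every regular $N$-player game has a learnable equilibrium if and
only if $N=2$. The $N$-player games that have a learnable equilibrium contain an
open and dense set, for every choice of strategy sets, if and only if $N\le3$.
\end{corollary}

\section{A Guide to the Proofs}\label{guide}

The counterexamples start from an equilibrium of index $+1$ that is blocked for
a local reason. Step 1 removes all the other equilibria. When player $N$ best
replies, the payoff gradients of his opponents become a correspondence on their
own strategy profiles. Index $+1$ means that, on a small sphere, this
correspondence has the same degree as the field pointing toward the equilibrium.
It can therefore be continued outward without zeros, and new strategies of
player $N$ can impose the continuation on the others.

The new strategies affect the dynamics even near the equilibrium. A player who
mixes can make an improving move within his support and spend the gain on
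raising the weight of an inferior reply. Later he can lower that weight and
spend the proceeds on a move that would otherwise be forbidden. Inferior replies
thus let him store payoff. In Step 2 we give them to a player who does not mix,
and so has nothing to store. In Step 3 we give them to a player who mixes, but
in a game where he can only recover what he stored on worse terms.

For the positive results, Step 4 reduces stability to the absence of small
solutions defined for all negative times. Steps 5 to 7 treat the Jacobian. We
split it into small blocks and stabilize them at very different speeds, as in
the theorem of Fisher and Fuller \cite{FF}. Some blocks need nonlinear fields,
since a linear myopic field has trace zero. This covers generic games with two
or three players. In particular it proves the statement of Hofbauer quoted in
the Introduction.

Step 8 treats the remaining two-player case, in which the game is a potential
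game on the support of the equilibrium but not as a whole. Index $+1$ then
forces an even dimension, so the players can rotate around the equilibrium at no
cost. While rotating, they store and recover payoff in step with the rotation.
Each turn lowers the would-be potential slightly, and play spirals inward. The
devices used here have counterparts in control theory: damping a conservative
motion \cite{JQ}, and producing a drift by oscillation \cite{Co}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}\hline
{\bf Notation} & {\bf Meaning}\\ \hline
$\xi_n$, $z_n$ & Displacement within the support; weights outside it (Section \ref{defs})\\
$g_n$, $b_n$ & Marginal gain from $\xi_n$; marginal loss from $z_n$ (Section \ref{defs})\\
$J$, $\pi_n$ & Jacobian; payoff rate of player $n$ (Section \ref{defs})\\
$\Gamma$, $p$ & Gradients induced by player $N$; their continuation (Step 1)\\
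$\Phi$ & Field that stabilizes a matrix (Step 5)\\
$B$ & Normal form of a two-player Jacobian (Step 7)\\
$P$, $F$, $\chi$ & Approximate potential; rotating field; cutoff (Step 8)\\ \hline
\end{tabular}
\end{center}

\section{Proofs of the Theorems}\label{proofs}

\step{1} We make an equilibrium unique by enlarging one strategy set. Player $N$
is allowed to have a single strategy in $G$.

\begin{proposition}\label{unique}
Let $\sigma^*$ be a completely mixed regular equilibrium of $G$ with index $+1$,
and suppose that $\dim\Sigma_{-N}\ge2$. One can add finitely many strategies to
$S_N$, each a strictly inferior reply to $\sigma^*$, so that $\sigma^*$ is the
only equilibrium of the enlarged game. It remains regular.
\end{proposition}

\begin{proof}
Write $X=\Sigma_{-N}$ and $x^*=\sigma^*_{-N}$. For $x\in X$ and
$\tau\in\Sigma_N$ let $h(x,\tau)=(g_n(x,\tau))_{n<N}$, and put
\[
\Gamma(x)=\{h(x,\tau):\tau\in\BR_N(x)\}.
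\]
Since $h$ is affine in $\tau$, the correspondence $\Gamma$ is upper
semicontinuous with compact convex values. An interior point $x$ is part of an
equilibrium if and only if $0\in\Gamma(x)$.

The set of $\tau$ for which $(x^*,\tau)$ is an equilibrium is convex. As
$\sigma^*$ is isolated, this set is $\{\sigma_N^*\}$. By compactness there is
therefore $r>0$ such that $\sigma^*$ is the only equilibrium with $x$ in the
ball $D=\{|x-x^*|\le2r\}$. Take $r$ so small that the ball of radius $3r$ lies in
the interior of $X$. On the annulus $A=\{r/2\le|x-x^*|\le2r\}$ we have
$0\notin\Gamma(x)$. Separation and a partition of unity give a continuous field
$p$ on $A$ with
\begin{equation}\label{sep}
p(x)\cdot\gamma>0\quad\text{for all }\gamma\in\Gamma(x).
\end{equation}

We claim that $-p$ has degree $+1$ on $\partial D$. For small $\varepsilon>0$,
consider on $D\times\Sigma_N$ the correspondences
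\[
\BR,\quad \{x+\varepsilon h(x,\tau)\}\times\BR_N(x),\quad
(x+\varepsilon\Gamma(x))\times\BR_N(x),\quad
(x+\varepsilon\Gamma(x))\times\{\sigma_N^*\}.
\]
A fixed point of a convex combination of two consecutive ones has
$0\in\Gamma(x)$. For the first pair, this is because $(x'-x)\cdot h>0$ whenever
$h\ne0$ and $x'$ consists of best replies. For the other pairs it follows from
the convexity of $\Gamma(x)$. Thus $x\mapsto x+\varepsilon\Gamma(x)$ has index
$+1$ on $D$. By \eqref{sep}, the linear homotopy from $\Gamma$ to $p$ has no zero
on $\partial D$, which proves the claim.

By Hopf's theorem, $p$ extends to a continuous field without zeros on
$X_0=\{x\in X:|x-x^*|\ge r/2\}$ such that $p(x)=x^*-x$ for $|x-x^*|\ge3r$. At
every $x\in X_0$, the direction $p(x)$ is feasible in $X$. Choose $\delta<r$ such
that $p(t)\cdot p(x)>0$ for all $t,x\in X_0$ with $|t-x|\le\delta$. Let
$T\subset X_0$ be a finite set that comes within $\delta$ of every point of $X_0$.

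Give player $N$ a new strategy for each $t\in T$. When he uses it, player $n<N$
receives $p_n(t)\cdot\sigma_n$, and player $N$ receives
\[
\ell_t(x)=K\bigl(|x-x^*|^2-|x-t|^2-r^2\bigr),
\qquad\text{where }\tfrac34Kr^2>\max|G_N| .
\]
The function $\ell_t$ is affine in $x$, so this defines a finite game.

If $|x-x^*|\le r/2$, then $\ell_t(x)\le-\frac34Kr^2$, and all new strategies are
strictly inferior. The only equilibrium in this region is therefore $\sigma^*$,
and it is regular.

Now let $x\in X_0$. A new strategy can be a best reply only if $t$ is a nearest
point of $T$ to $x$, and then $|t-x|\le\delta$. An old strategy can be a best
reply only if $x\in A$, since $\max_t\ell_t(x)\ge2Kr^2$ outside $D$. When player
$N$ best replies, the gradient of the other players is thus a convex combination
of vectors $p(t)$ with $|t-x|\le\delta$ and, only if $x\in A$, an element of
$\Gamma(x)$. Its inner product with $p(x)$ is positive. Hence some player $n<N$
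gains by moving in the direction $p_n(x)$, and $x$ is not part of an equilibrium.
\end{proof}

\step{2} We prove Theorem \ref{three}(2). Players 1 and 2 have three strategies
each. Both receive $1$ if they choose the same strategy, and $0$ otherwise.
Player 3 has one strategy. At the uniform profile $\sigma^*$,
\[
J=\begin{pmatrix}0&I_2\\ I_2&0\end{pmatrix},\qquad\det(-J)=1 .
\]
Enlarge the game by Proposition \ref{unique}, and let $U$ be a compact
neighborhood of $\sigma^*$ on which all coordinates of $b_3$ are positive.

Consider a myopic path in $U$ that starts with $z_3=0$. Since
$\pi_3=-b_3\cdot\dot z_3\ge0$, the nonnegative function $w=b_3\cdot z_3$ satisfies
$\dot w\le\dot b_3\cdot z_3\le C|\dot\sigma|\,w$ for some constant $C$. By
Gronwall's inequality, $z_3$ remains zero. Players 1 and 2 therefore keep the
common payoff $\sigma_1\cdot\sigma_2$, whose derivative is $\pi_1+\pi_2\ge0$. If
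the path starts with $\sigma_1=\sigma_2\ne\sigma_1^*$, this payoff starts above
its equilibrium value $1/3$. The path stays bounded away from $\sigma^*$, which
is thus blocked. \qed

\step{3} We prove Theorem \ref{four}, first for $N=4$. Each player chooses
$s_n\in\{-1,1\}$, and all receive
\[
3s_1s_2+3s_3s_4+(s_1+s_2)(s_3+s_4).
\]
Measure $\xi_n$ by the change in the mean of $s_n$. The uniform profile is an
equilibrium with
\[
J=\begin{pmatrix}0&3&1&1\\3&0&1&1\\1&1&0&3\\1&1&3&0\end{pmatrix}.
\]
The eigenvalues are $5,1,-3,-3$, so the equilibrium is regular with index $+1$.
Enlarge the strategy set of player 4 by Proposition \ref{unique}. By regularity
and the upper semicontinuity of the equilibrium correspondence, every game close
to the enlarged game has a unique equilibrium. It is regular, it has the same
support, and the off-diagonal entries of its Jacobian are positive. We show that
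it is blocked.

Use coordinates centered at this equilibrium, and write $z=z_4$ and $b=b_4$. The
functions $g_4$ and $b$ depend only on $\xi_1,\xi_2,\xi_3$. There are constants
$c,C>0$ and a box $U$ around the equilibrium on which $b_t\ge c$,
$|\partial g_n/\partial z_t|\le C$, and $\partial g_n/\partial\xi_m\ge c$ for
$m\ne n$. Since $g_4$ vanishes at the equilibrium, we can shrink $U$ so that
$C|g_4|/c\le c/2$ on $U$, and so that each ratio $b_t/g_4$ is decreasing in
$\xi_1,\xi_2,\xi_3$ where $g_4>0$.

Take a myopic path that starts in $U$ with $z=0$ and all $\xi_n>0$. Initially
$g_1,g_2,g_3>0$. As long as these inequalities hold and the path is in $U$, the
coordinates $\xi_1,\xi_2,\xi_3$ are nondecreasing. Hence $g_4>0$, and the ratios
$b_t/g_4$ are nonincreasing in time. Therefore
\[
\frac{d}{dt}\Bigl(\xi_4-\frac{b\cdot z}{g_4}\Bigr)
=\frac{\pi_4}{g_4}-z\cdot\frac{d}{dt}\Bigl(\frac{b}{g_4}\Bigr)\ge0 .
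\]
It follows that $\xi_4\ge\xi_4(0)$ and $\sum_tz_t\le\xi_4g_4/c$. For $n\le3$ this
gives
\[
g_n\ge c\,\xi_4-C\sum_tz_t\ge\tfrac c2\,\xi_4(0).
\]
So $g_1,g_2,g_3$ cannot reach zero while the path is in $U$, and
$\xi_4\ge\xi_4(0)>0$ throughout that time. The equilibrium is blocked.

For $N>4$, add players who have a strictly dominant strategy and do not affect
the others. Dominance persists in nearby games. By the argument of Step 2, these
players never leave their dominant strategies along a myopic path that starts
there, so the proof is unchanged. \qed

\step{4} We turn to the positive results. A solution of a differential equation
is \emph{ancient} if it is defined on $(-\infty,0]$. A \emph{local stabilizer} of
an equilibrium $\sigma^*$ is a vector field $f$ on a compact neighborhood $U$ of
$\sigma^*$ in $\Sigma$ such that:
\begin{enumerate}
\item[(a)] $f$ is locally Lipschitz off $\sigma^*$,
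$|f(\sigma)|\le C|\sigma-\sigma^*|$, and $f$ does not point out of $\Sigma$;
\item[(b)] $G_n(f_n(\sigma),\sigma_{-n})\ge0$, and $f_n(\sigma)=0$ if $\sigma_n$
is a best reply;
\item[(c)] the only ancient solution in $U$ is the constant solution $\sigma^*$.
\end{enumerate}
Condition (c) is a form of a classical criterion for asymptotic stability; see
\cite{BS}.

\begin{lemma}\label{global}
If each of finitely many equilibria has a local stabilizer, then they are all
asymptotically stable under one strict myopic adjustment dynamics.
\end{lemma}

\begin{proof}
Multiply the local stabilizers by cutoff functions with disjoint supports, each
equal to one near its equilibrium, and let $f$ be their sum. Each of the given
equilibria $\sigma^*$ has a closed ball $U$ of radius at most $1$ on which (c)
holds for $f$. For every $j\ge1$ there is $\delta_j>0$ such that any path
$(-\infty,0]\to U$ with $|\dot\sigma-f(\sigma)|\le\delta_j$ stays within $1/j$ of
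$\sigma^*$. Otherwise a shift of time and the Arzel\`a--Ascoli theorem would give
an ancient solution contradicting (c).

Choose a Lipschitz function $\varepsilon\ge0$ that vanishes only at the given
equilibria and satisfies $\varepsilon|\beta|\le\delta_{j+1}$ within distance
$1/j$ of each. Put $\tilde f=f+\varepsilon\beta$. By induction on $j$, an ancient
solution of $\tilde f$ in $U$ stays within $1/j$ of $\sigma^*$. So $\tilde f$
satisfies (c).

If $\sigma^*$ were not Lyapunov stable, solutions starting ever closer to it
would reach a fixed small sphere around it. By (a), the times taken would tend
to infinity. The initial segments of these solutions, shifted to end at time
$0$, would then accumulate at a nonconstant ancient solution. So $\sigma^*$ is
stable. The limit set of a solution that remains in $U$ is made of ancient
solutions, so $\sigma^*$ is also attracting.

The field $\tilde f$ is a strict myopic adjustment dynamics except that it may
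fail to be Lipschitz at the given equilibria. On their complement, take a locally
finite Lipschitz partition of unity $(\psi_i)$ with compact supports. For
sufficiently small constants $c_i>0$, the field $\sum_ic_i\psi_i\tilde f$ is
Lipschitz on $\Sigma$. It differs from $\tilde f$ only by a change of time.
\end{proof}

\step{5} Let $E=\bigoplus_nE_n$ be a Euclidean space divided among the players,
and let $J$ be an invertible linear map of $E$. For the moment its diagonal
blocks need not vanish. A map $\Phi:E\to E$ \emph{stabilizes} $J$ if:
\begin{itemize}
\item $\Phi$ is Lipschitz and positively homogeneous of degree one;
\item $\Phi_n(g)\cdot g_n\ge0$, and $\Phi_n(g)=0$ whenever $g_n=0$;
\item $\dot x=\Phi(Jx)$ has no bounded ancient solution other than $0$.
\end{itemize}
Being stabilizable is preserved when $J$ is replaced by $T^\top JT$ with $T$
invertible and block diagonal: use $T^{-1}\Phi(T^{-\top}g)$. It is also preserved
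when a block row of $J$ is multiplied by a positive number.

\begin{lemma}\label{linear}
\begin{enumerate}
\item The stabilizable matrices form an open set.
\item Suppose that $E_n=E_n'\oplus E_n''$ orthogonally for each $n$, and write
$J=\left(\begin{smallmatrix}J'&X\\ Y&Z\end{smallmatrix}\right)$ relative to
$E'\oplus E''$. If $J'$ and its Schur complement $S=Z-Y(J')^{-1}X$ are
stabilizable, then so is $J$.
\item A regular equilibrium whose Jacobian is stabilizable has a local stabilizer.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Phi$ stabilizes $J$, there is $C$ such that every bounded Lipschitz path on
$(-\infty,0]$ satisfies
\begin{equation}\label{iss}
\sup|x|\le C\sup|\dot x-\Phi(Jx)| .
\end{equation}
If not, homogeneity and a shift of time give paths with $\sup|x|\le1$,
$|x(0)|\ge1/2$ and errors tending to zero. They accumulate at a nonzero bounded
ancient solution. Part (1) follows, since
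$|\Phi(\tilde Jx)-\Phi(Jx)|\le C'|\tilde J-J||x|$.

For (2), let $\Phi'$ and $\Phi''$ stabilize $J'$ and $S$, and take
$\Phi(g)=(\Phi'(g'),\varepsilon\Phi''(g''))$. Suppose there is an ancient solution
with $\sup|x|=1$. The variable $v=x'+(J')^{-1}Xx''$ satisfies
$\dot v=\Phi'(J'v)+O(\varepsilon)$, so $\sup|v|=O(\varepsilon)$ by \eqref{iss}.
Next, $g''=Sx''+Yv$. In the time variable $\varepsilon t$ we thus have
$\dot x''=\Phi''(Sx'')+O(\varepsilon)$, so $\sup|x''|=O(\varepsilon)$. For small
$\varepsilon$ this contradicts $\sup|x|=1$.

For (3), take the field $\dot\xi=\Phi(g(\sigma))$, $\dot z=-z$. Then
$\pi_n=\Phi_n(g)\cdot g_n+b_n\cdot z_n\ge0$, and (a) and (b) hold. An ancient
solution has $z\equiv0$, so $\dot\xi=\Phi(J\xi)+O(|\xi|^2)$. By \eqref{iss},
$\xi\equiv0$ if the neighborhood is small.
\end{proof}

\step{6} We stabilize the smallest blocks.

\begin{lemma}\label{blocks}
The matrix $J$ is stabilizable in each of the following cases.
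\begin{enumerate}
\item There is one player. Either $\dim E=1$ and $J<0$, or $\dim E=2$,
$\det J>0$ and $J\ne J^\top$.
\item There are two players of dimension one, the diagonal is zero, and
$J_{12}J_{21}<0$.
\item There are three players of dimension one, the diagonal is zero, the other
entries are nonzero, $\det(-J)>0$, and the products $c_+=J_{12}J_{23}J_{31}$ and
$c_-=J_{13}J_{32}J_{21}$ are different.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In dimension one, take $\Phi(g)=g$. In dimension two, take
$\Phi(g)=(I+\lambda R)g$, where $R$ is the rotation by a right angle. The matrix
$(I+\lambda R)J$ has positive determinant. Its trace is negative for a suitable
$\lambda$, because $\operatorname{tr}(RJ)\ne0$.

(2) We may assume that $Jx=(x_2,-x_1)$. With $\kappa=x_1x_2/|x|^2$, take
\[
\dot x_1=(1-\kappa)x_2,\qquad\dot x_2=-(1+\kappa)x_1 .
\]
Then $\frac{d}{dt}|x|^2=-4\kappa^2|x|^2$, and no nonzero solution stays on the
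axes. The $\alpha$-limit set of a nonzero bounded ancient solution would carry a
solution of constant positive norm, which is impossible.

(3) If $J_{nm}J_{mn}<0$ for some pair, let $J'$ be the block of that pair. Then
$\det(-J')>0$, so the Schur complement is negative. Parts (1) and (2) and Lemma
\ref{linear}(2) apply.

Otherwise $c_+c_->0$. Since $\det(-J)=-c_+-c_-$, both products are negative.
Changing the signs of coordinates, we can make all off-diagonal entries
negative. The six entries form a single cycle through the rows and columns, so
$c_-/c_+$ is their only invariant under positive rescalings of rows and columns.
After rescaling, and exchanging two players if necessary,
\[
(Jx)_n=-q_{n+1},\qquad q_n=x_n+\theta x_{n+1},\qquad0<\theta<1,
\]
with indices modulo 3. Fix $\theta'\in(\theta,1)$, put
$p_n=x_n+\theta'x_{n+1}$, and take
\[
\dot x_n=-\operatorname{median}(0,p_n,q_{n+1}).
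\]
As a function of $g=Jx$, this field has the first two properties required of
$\Phi$.

We first show that $0$ is its only rest point. At a rest point
$p_nq_{n+1}\le0$ for all $n$. Multiplying these inequalities shows that
$p_nq_n\le0$ for some $n$, say $n=1$. If $x_2=0$, then $x_1=0$, and $p_2q_3\le0$
gives $x_3=0$. Otherwise scale $x$ so that $x_2=1$. Then
$-\theta'\le x_1\le-\theta$, and $p_2q_3\le0$ gives
$-1/\theta'\le x_3\le\theta|x_1|$. Hence $q_2>0$ and $p_3<0$. This forces
$p_1\le0\le q_1$, contrary to $p_1-q_1=\theta'-\theta>0$.

Each coordinate $x_n$ moves only toward $-\theta'x_{n+1}$. With
$V=\max_n|x_n|$, it follows that $|x_n|$ does not increase while it exceeds
$\theta'V$. So $V$ is nonincreasing. A nonzero bounded ancient solution would
give, in its $\alpha$-limit set, a solution on which $V$ is constant, say
$V\equiv1$. On it, a coordinate whose modulus falls below $1$ never regains
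modulus $1$, so some $x_n$ is constant and equal to $\pm1$ for $t\ge0$. Then
$x_{n-1}$ is monotone, and it is constant on the $\omega$-limit set. On a solution
in that set, the third coordinate is monotone and converges. The limit is a
nonzero rest point, a contradiction.
\end{proof}

\step{7} From now on $J$ has zero diagonal blocks. With two players,
invertibility gives $k_1=k_2=k$, and we can choose coordinates in which
\[
J=\begin{pmatrix}0&I\\ B&0\end{pmatrix},\qquad\det(-J)=\det(-B).
\]
The changes of coordinates $\operatorname{diag}(T,T^{-\top})$ preserve this form
and replace $B$ by $T^{-1}BT$. Say that $J$ is of \emph{potential type} if
$k\ge1$ and $B$ is a positive multiple of $I$. The next lemma is a special case
of a theorem of Sourour \cite{So}. Its proof is in the Appendix.

\begin{lemma}\label{minors}
A real square matrix that has positive determinant and is not a negative
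multiple of $I$ is similar to a matrix whose leading principal minors are all
positive.
\end{lemma}

\begin{lemma}\label{twolinear}
With two players, $J$ is stabilizable if $\det(-J)>0$ and $J$ is not of potential
type.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. By Lemma \ref{minors}, we may assume that the leading
principal minors of $-B$ are positive. We use induction on $k$ among such
matrices. Let $E''$ consist of the last coordinate of each player. Then $J'$ has
the same form, with the leading block $B'$ in place of $B$. The Schur complement
is $\left(\begin{smallmatrix}0&1\\ d&0\end{smallmatrix}\right)$, where
$d=\det B/\det B'<0$. Apply Lemmas \ref{blocks}(2) and \ref{linear}(2).
\end{proof}

\begin{lemma}\label{threelinear}
With three players, the stabilizable matrices are dense among the matrices with
zero diagonal blocks and $\det(-J)>0$.
\end{lemma}

\begin{proof}
We use induction on $k_1+k_2+k_3$. Lemma \ref{twolinear} covers the case where
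some $k_n=0$, and Lemma \ref{blocks}(3) the case where all $k_n=1$. So assume
that $k_1\ge k_2\ge k_3\ge1$ and $k_1\ge2$. Since $J$ is invertible,
$k_1\le k_2+k_3$. Let $H$ be the diagonal block of $J^{-1}$ belonging to player 1.

We first perturb $J$ so that $H\ne H^\top$. Each of $k_1-1,k_2,k_3$ is at most the
sum of the other two. Hence some matrix with these block sizes and zero diagonal
blocks is invertible: take the cyclic shift of the coordinates by the largest
size. The principal minor of $J$ that omits one coordinate of player 1 is
therefore a nonzero polynomial, and after a perturbation $H\ne0$. Multiplying
the first block row of $J$ by a matrix $T$ replaces $H$ by $HT^{-1}$. Take
$T^{-1}=I+\lambda uv^\top$, where $Hu$ and $v$ are linearly independent. Then
$HT^{-1}$ is symmetric for at most one $\lambda$.

If $v^\top Hv<0$ for some $v$, let $E''\subset E_1$ be the line through $v$.
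Otherwise the symmetric part of $H$ is positive semidefinite, and we let $E''$ be
a plane in $E_1$ on which the form $H$ is not symmetric. In that case the
restriction $H''$ of the form has positive determinant, since the determinant of
a $2\times2$ matrix is the sum of those of its symmetric and skew parts.

In both cases $H''$ is invertible. Thus the complementary block $J'$ is
invertible, and its Schur complement is $S=(H'')^{-1}$. By Lemma
\ref{blocks}(1), $S$ is stabilizable. Moreover $\det(-S)>0$, and so
$\det(-J')=\det(-J)/\det(-S)>0$. By induction, an arbitrarily small change of
$J'$ makes it stabilizable. After such a change $S$ is still stabilizable, by
Lemma \ref{linear}(1). Lemma \ref{linear}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}(1)]
Consider the regular games in which every equilibrium of index $+1$ has a
stabilizable Jacobian. Near a regular game the finitely many equilibria and
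their Jacobians move continuously, so this set is open by Lemma \ref{linear}(1).
Adding $\sum_{m\ne n}\xi_n\cdot K_{nm}\xi_m$ to each $G_n$ keeps a given
$\sigma^*$ an equilibrium and changes its Jacobian to $J+K$. Treating the
equilibria one at a time by Lemma \ref{threelinear}, we see that the set is
dense. In these games the equilibria of index $+1$ are learnable by Lemmas
\ref{linear}(3) and \ref{global}. The others are not, by \cite{DR}.
\end{proof}

\step{8} It remains to treat two-player Jacobians of potential type.

\begin{lemma}\label{potential}
Let $\sigma^*$ be a regular equilibrium with index $+1$ of a two-player game that
is not a weighted potential game. If its Jacobian is of potential type, then
$\sigma^*$ has a local stabilizer.
\end{lemma}

\begin{proof}
Rescale $G_2$ so that $B=I$. Since $\det(-B)>0$, the dimension $k$ is even.

\emph{Coordinates.} Write $y$ and $z$ for the weights of players 1 and 2 outside
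their supports. Now $g_2$ is $\xi_1$ plus a linear function of $y$, and $g_1$ is
$\xi_2$ plus a linear function of $z$. For this proof put $\xi=g_2$ and
$\eta=g_1$. Then $(\xi,y)$ and $(\eta,z)$ are affine coordinates for the two
players. Up to terms that do not depend on the player's own strategy,
\[
G_1=\xi\cdot\eta-y\cdot a(\eta,z),\qquad G_2=\xi\cdot\eta-z\cdot b(\xi,y),
\]
where $a$ and $b$ are affine, with positive coordinates near the origin. Define
\[
P=\xi\cdot\eta-y\cdot a(\eta,z)-z\cdot b(0).
\]
Along any path, $\pi_1=\eta\cdot\dot\xi-a\cdot\dot y$,
$\pi_2=\xi\cdot\dot\eta-b\cdot\dot z$, and
\begin{equation}\label{Pdot}
\dot P=\pi_1+\pi_2+\dot z\cdot\bigl(b(\xi,y)-b(0)\bigr)-y\cdot\dot a .
\end{equation}
If $a$ were independent of $\eta$, $b$ were independent of $\xi$, and
$\partial a_i/\partial z_j=\partial b_j/\partial y_i$ for all $i,j$, then $P$
would be a potential. After renaming players and strategies, we are therefore in
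one of two cases:
\begin{enumerate}
\item[(I)] $e:=\partial b_1/\partial\xi\ne0$;
\item[(II)] $a=a(z)$, $b=b(y)$, and
$\gamma:=\partial b_1/\partial y_1-\partial a_1/\partial z_1\ne0$.
\end{enumerate}
In case (II), let $e$ be any nonzero vector of $\R^k$.

\emph{A rotating field.} Split $\R^k$ into $k/2$ orthogonal planes, none of them
orthogonal to $e$. Let $R$ be the skew matrix that generates rotation at speed
$j$ in the $j$th plane. If $u(t)=\exp(tR)u(0)$ and $u(0)\ne0$, then
$\varphi(t)=e\cdot u(t)$ is a nonconstant function of period $2\pi$.

Put $\rho^2=|\xi|^2+|\eta|^2$ and $q=(\xi\cdot\eta)^+$. Define a Lipschitz
homogeneous field $F=(F_1,F_2)$ by
\[
F_1=R\eta+\frac{q\eta-|\eta|^2\xi}{\rho^2},\qquad
F_2=R\xi+\frac{q\xi-|\xi|^2\eta}{\rho^2}.
\]
Both $\eta\cdot F_1$ and $\xi\cdot F_2$ are nonnegative, and both are zero when
$\xi\cdot\eta\ge0$. Along $F$,
\[
\frac{d}{dt}\rho^2=\frac{4\,(q^2-|\xi|^2|\eta|^2)}{\rho^2}\le0 .
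\]
Suppose that $\rho$ is a positive constant along a solution. Then
$q=|\xi||\eta|$, so the fractions in $F$ vanish. Hence $\xi+\eta$ moves under $R$
and $\xi-\eta$ under $-R$, and both have constant norm. Also $\xi-\eta$ is a
multiple of $\xi+\eta\ne0$, and the multiple is therefore constant. This gives
$R(\xi-\eta)=-R(\xi-\eta)$. So the solution has the form
\begin{equation}\label{circle}
\xi(t)=\eta(t)=u(t)=\exp(tR)u(0).
\end{equation}

\emph{The stabilizer.} Define target weights $\bar y(\xi)$ and $\bar z(\xi)$ by
\[
\bar z_1=|\xi|^2\bigl(K|\xi|+e\cdot(R+R^2)\xi\bigr),\qquad
\bar y_1=|\xi|^2\bigl(K|\xi|+\operatorname{sign}(\gamma)\,e\cdot(I+R)\xi\bigr),
\]
with all other coordinates zero. In case (I), put $\bar y=0$ instead. Take $K$
large enough for the targets to be nonnegative, and $L$ such that
$|\bar y|+|\bar z|\le\frac12L\rho^3$. Let $\chi$ be a locally Lipschitz function
off the origin, with values in $[0,1]$, such that
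\begin{align*}
\chi&=1\quad\text{if }\xi\cdot\eta\ge\rho^2/3\text{ and }|y|+|z|\le L\rho^3,\\
\chi&=0\quad\text{if }\xi\cdot\eta\le\rho^2/4\text{ or }|y|+|z|\ge2L\rho^3 .
\end{align*}
Our field vanishes at the origin and is given elsewhere by
\begin{align*}
\dot y&=\chi\bar y-y,&
\dot\xi&=F_1+\chi\,\bigl[a\cdot(\bar y-y)\bigr]\,\eta/|\eta|^2,\\
\dot z&=\chi\bar z-z,&
\dot\eta&=F_2+\chi\,\bigl[b\cdot(\bar z-z)\bigr]\,\xi/|\xi|^2 .
\end{align*}
Where $\chi>0$, both $|\xi|$ and $|\eta|$ are at least $\rho/4$. The terms added
to $F$ are thus $O(\rho^2)$, and condition (a) holds. Furthermore,
\begin{equation}\label{rates}
\pi_1=\eta\cdot F_1+(1-\chi)\,a\cdot y\ge0,\qquad
\pi_2=\xi\cdot F_2+(1-\chi)\,b\cdot z\ge0 .
\end{equation}
If player 1 is best replying, then $\eta=0$ and $y=0$, so he does not move. The
same holds for player 2. This is condition (b).

\emph{Ancient solutions.} Suppose that (c) fails in each of a sequence of
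compact neighborhoods shrinking to the origin. For each neighborhood, let
$\mathcal A$ be the union of the ancient solutions it contains. This set is
compact, by the Arzel\`a--Ascoli theorem. Let $r=\max_{\mathcal A}\rho$. On an
ancient solution,
\begin{equation}\label{filter}
(y,z)(t)=\int_{-\infty}^t\exp(s-t)\,\chi(s)\,(\bar y,\bar z)(s)\,ds .
\end{equation}
Hence $|y|+|z|\le\frac12Lr^3$ on $\mathcal A$. In particular $r>0$, and
$P=\xi\cdot\eta+O(r^3)$ on $\mathcal A$. All limits below are taken along
subsequences of the neighborhoods, so that $r\to0$.

Choose ancient solutions with $\rho(0)/r\to1$. The paths $(\xi,\eta)/r$ converge
locally uniformly to an ancient solution of $F$ with $\rho\le1=\rho(0)$. Since
$\rho$ is nonincreasing along $F$, it is constant, and the limit has the form
\eqref{circle}. Applying this to solutions with $\rho(0)=r$ shows that
$\max_{\mathcal A}P\ge(\frac12-o(1))r^2$.

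Now choose the solutions so that $P(0)=\max_{\mathcal A}P$. As
$P\le\frac12\rho^2+O(r^3)$, we again have $\rho(0)/r\to1$, and again the limit
has the form \eqref{circle}. On any bounded time interval, for small $r$, we thus
have $\chi=1$ and $\xi\cdot\eta>0$. By \eqref{rates}, $\pi_1=\pi_2=0$ there. By
\eqref{filter} and dominated convergence, locally uniformly,
\[
z_1/r^3\to|u|^2(K|u|+\dot\varphi),\qquad\dot z_1/r^3\to|u|^2\ddot\varphi .
\]
In case (II), also $y_1/r^3\to|u|^2(K|u|+\operatorname{sign}(\gamma)\varphi)$.
The remaining coordinates of $y$ and $z$ vanish identically.

On $[-2\pi,0]$, equation \eqref{Pdot} reduces to $\dot P=(e\cdot\xi)\dot z_1$ in
case (I), and to $\dot P=\gamma y_1\dot z_1$ in case (II). Over a period,
$\int\ddot\varphi=0$ and $\int\varphi\ddot\varphi=-\int\dot\varphi^2$. Therefore
\[
P(0)-P(-2\pi)=
\begin{cases}
-r^4\bigl(|u|^2\int\dot\varphi^2+o(1)\bigr)&\text{in case (I)},\\[2pt]
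-r^6\bigl(|\gamma||u|^4\int\dot\varphi^2+o(1)\bigr)&\text{in case (II)}.
\end{cases}
\]
This is negative for small $r$. But the point reached at time $-2\pi$ belongs to
$\mathcal A$, which contradicts the maximality of $P(0)$. So (c) holds in some
neighborhood.
\end{proof}

\step{9} We complete the proofs.

\begin{proof}[Proof of Theorem \ref{two}]
Index $+1$ is necessary by \cite{DR}. Suppose that $G$ has a weighted potential
$\Pi$ and that $\sigma^*$ is not pure. Then $\Pi$ is nondecreasing along myopic
paths. On the face spanned by the support, $\Pi-\Pi(\sigma^*)$ is a nonzero
bilinear form in $(\xi_1,\xi_2)$, so it takes positive values arbitrarily close to
$\sigma^*$. Hence $\sigma^*$ is blocked.

Conversely, suppose that $\sigma^*$ satisfies the conditions of the theorem. If
its Jacobian is not of potential type, it has a local stabilizer by Lemmas
\ref{twolinear} and \ref{linear}(3). This includes the pure case. Otherwise it
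has one by Lemma \ref{potential}. Lemma \ref{global} shows that it is learnable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $G$ be a regular two-player game. If it is a weighted potential game, a pure
profile that maximizes the potential is an equilibrium, and it is learnable by
Theorem \ref{two}. If it is not, any equilibrium of index $+1$ is learnable, and
one exists because the indices add up to $+1$. The same count of indices applies
to the games of Theorem \ref{three}(1). The negative statements are Theorems
\ref{three}(2) and \ref{four}.
\end{proof}

\section*{Appendix: Proof of Lemma \ref{minors}}

We use induction on the size $k$ of the matrix $M$. If $M$ is a multiple of $I$,
the multiple is positive and there is nothing to prove. Otherwise choose a vector
$v$ such that $v$ and $Mv$ are linearly independent. In a basis that begins with
$v$ and $Mv-v$,
\[
M=\begin{pmatrix}1&y^\top\\ x&Q\end{pmatrix},\qquad x\ne0 .
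\]
The Schur complement $M_1=Q-xy^\top$ has determinant $\det M>0$.

Suppose that $M_1=cI$ with $c<0$. Then $k-1\ge2$, so there is $w\ne0$ with
$w\cdot x=0$. Put
$W=\left(\begin{smallmatrix}1&w^\top\\0&I\end{smallmatrix}\right)$. The matrix
$W^{-1}MW$ still has $1$ in its corner, and its Schur complement is
$c(I+xw^\top)$, which is not a multiple of $I$. We may thus assume that $M_1$ is
not a negative multiple of $I$.

By induction, conjugation by some $\operatorname{diag}(1,T)$ makes the leading
principal minors of $M_1$ positive. These are the leading principal minors of $M$
of orders $2,\dots,k$. \qed

\end{document}
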